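\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newcommand{\Fq}{\mathbb F_q}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title{A short proof of a theorem on determinants of sums of matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D_i$ be the set of $2\times2$ matrices over $\Fq$ with determinant $i$. Cheong, Koh, Pham, and Vinh proved that if $q$ is odd, $ij\ne0$, and the sets $E\subseteq D_i$, $F\subseteq D_j$ satisfy $|E||F|\ge 15^2q^4$, then $\det(E+F)=\Fq$. We give a short, self-contained proof. After two coordinates are appended to each matrix, the theorem follows from one application of the Cauchy--Schwarz inequality and the fact that a quadratic polynomial has at most two roots. The proof works over every finite field and lowers the constant $15^2$ to $3^2$.
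\end{abstract}

\maketitle

\section{Introduction}

The distance problems of Erd\H{o}s \cite{Er46} and Falconer \cite{Fa85} ask how the size of a set in $\mathbb R^d$ controls the size of its distance set. In the finite field version, which goes back to Bourgain, Katz, and Tao \cite{BKT04}, the distance between $x,y\in\Fq^d$ is $\sum_k(x_k-y_k)^2$. For odd $q$, Iosevich and Rudnev \cite{IR07} showed that any $4q^{(d+1)/2}$ points determine every distance. Hart, Iosevich, Koh, and Rudnev \cite{HIKR11} showed that $Cq^{d/2}$ points suffice if they lie on the unit sphere and $d\ge4$ is even.

The determinant is a quadratic form on the ring $M_2(\Fq)$ of $2\times 2$ matrices, so there is a parallel question for matrices.

\begin{problem}
Given $t\in\Fq$, which size conditions on $E,F\subseteq M_2(\Fq)$ force $\det(x+y)=t$ for some $x\in E$ and $y\in F$?
\end{problem}

Ferguson, Hoffman, Luca, Ostafe, and Shparlinski \cite{FHLOS10} studied the case $t=1$. By later work of Li and Hu \cite{LH12} and Demiro\u{g}lu Karabulut \cite{DK17}, the condition $|E||F|\ge Cq^5$ is sufficient when $t\ne0$. Cheong, Koh, Pham, and Vinh saved a factor of $q$ for subsets of the varieties
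$$D_i:=\{x\in M_2(\Fq):\det(x)=i\}.$$

\begin{theorem}[{\cite[Theorem 1.4]{CKPV}}]\label{old}
Suppose that $q$ is odd, $i,j\in\Fq^*$, $E\subseteq D_i$, and $F\subseteq D_j$. If $|E||F|\ge15^2q^4$, then $\det(E+F)=\Fq$.
\end{theorem}

They also showed that the exponent $4$ cannot be lowered. Their proof, like the one for spheres in \cite{HIKR11}, expands the Fourier transform of the variety into Kloosterman sums. It splits the resulting multiple sum into many pieces, estimates these with Gauss sums, and ends with a bootstrapping argument.

Spectral methods offer another route to results of this kind. Vinh \cite{Vi08} treated the sphere through the graphs of Bannai, Shimabukuro, and Tanaka \cite{BST04}. For matrices, one can read eigenvalue bounds from the character table of $GL_2(\Fq)$ or $SL_2(\Fq)$; see \cite[Section 2]{PX26} for the bound $2q$ for regular semisimple classes of $SL_2(\Fq)$. On this route the work lies in determining the spectrum or the character table.

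\subsection{Statement of the main result}
From now on $q$ is any prime power, and $N_t(E,F)$ is the number of pairs $(x,y)\in E\times F$ with $\det(x+y)=t$.

\begin{theorem}\label{main}
Let $i,j\in\Fq^*$, $E\subseteq D_i$, and $F\subseteq D_j$. Then, for every $t\in\Fq$,
\begin{equation}\label{count}
\left|N_t(E,F)-\frac{|E||F|}{q}\right|\le 3q\sqrt{|E||F|}.
\end{equation}
In particular, $\det(E+F)=\Fq$ whenever $|E||F|>9q^4$.
\end{theorem}

This contains Theorem \ref{old}. It also contains the counting estimates \cite[Proposition 3.7 and Lemma 6.1]{CKPV} on which the other main results of that paper rest. The proof needs no Kloosterman sums, multiplicative characters, bootstrapping, or representation theory.

The idea is to append two coordinates to the matrices so that $\det(x+y)=t$ becomes a homogeneous equation $Q(a+b)=0$ in six dimensions. The balanced indicator function of the cone $Q=0$ is a multiple of its own Fourier transform. It is as large as $q-1$ on the cone, but its average size on a line in a nonisotropic direction is less than $3$. Each lifted set lies in a hyperplane, so its Fourier transform is constant along the normal lines, and only this average matters.

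Several of these ingredients have been used before. The Fourier transform of the cone (Lemma \ref{selfdual}) is classical. Koh, Lee, and Pham \cite{KLP20} and Koh and Pham \cite{KP20} lift point-sphere incidences to cones. Pham and Xue \cite{PX26} embed level sets of quadratic forms in projective quadrics and use the spectra of the orthogonality matrices. A restriction estimate similar to \eqref{restr}, for sets in coordinate planes, is given by Kang, Koh, and Rakhmonov \cite[Proposition 4.3]{KKR25}. Our contribution is the lift \eqref{lift}, which makes such an estimate apply to both sets and to every $t$. No result from these papers is assumed below.

\subsection{Outline of this paper}
Section \ref{sec2} sets up the notation and computes one Fourier transform. Theorem \ref{main} is proved in Section \ref{sec3}. Section \ref{sec4} notes that the same proof applies to spheres in every even dimension.

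\section{Preliminaries}\label{sec2}

\subsection{Quadratic forms}
A quadratic form $Q$ has the bilinear form $\langle a,b\rangle:=Q(a+b)-Q(a)-Q(b)$, and
$$Q(ra+r'b)=r^2Q(a)+rr'\langle a,b\rangle+r'^2Q(b)\qquad(r,r'\in\Fq).$$
We call $Q$ nondegenerate if this bilinear form is. For a binary form $c_1u^2+c_2uv+c_3v^2$, this means that $c_2^2\ne4c_1c_3$. Following \cite{CKPV}, we write $x\odot y$ for the bilinear form of $\det$.

Let $P$ be a nondegenerate binary form, to be chosen in Section \ref{sec3}. We work with
$$V:=M_2(\Fq)\times\Fq^2,\qquad Q(x,\xi):=\det(x)-P(\xi)=x_1x_4-x_2x_3-P(\xi).$$
Thus $Q$ is a sum of three nondegenerate binary forms in separate variables, and so is nondegenerate. The symbol $\langle\cdot,\cdot\rangle$ always refers to this $Q$.

\subsection{Discrete Fourier analysis}
Fix a nontrivial additive character $\chi$ of $\Fq$. For $A\subseteq V$, put $\widehat A(m):=\sum_{a\in A}\chi(\langle m,a\rangle)$. Orthogonality of characters gives the Plancherel identity
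\begin{equation}\label{planch}
\sum_{m\in V}|\widehat A(m)|^2=q^6|A|.
\end{equation}
The balanced indicator function of the cone is
$$w(z):=\sum_{s\in\Fq^*}\chi(sQ(z))=
\begin{cases}q-1&\text{if }Q(z)=0,\\-1&\text{if }Q(z)\ne0.\end{cases}$$

\begin{lemma}\label{selfdual}
There is a sign $\epsilon=\pm1$ such that, for all $z\in V$,
$$\sum_{m\in V}w(m)\chi(\langle m,z\rangle)=\epsilon q^3w(z).$$
\end{lemma}

\begin{proof}
In suitable coordinates, a nondegenerate binary form $R$ is either $uv$ or a nonzero multiple of the norm $\mathbb F_{q^2}\to\Fq$, according as it factors over $\Fq$ or not. It then takes each nonzero value $q-1$ or $q+1$ times, respectively. So $\sum_\xi\chi(sR(\xi))$ equals $q$ for all $s\ne0$, or $-q$ for all $s\ne0$. Multiplying three such sums gives $\sum_m\chi(sQ(m))=\epsilon q^3$, with $\epsilon$ independent of $s\ne0$. Since $sQ(m)+\langle m,z\rangle=sQ(m+z/s)-Q(z)/s$, we get
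$$\sum_{m\in V}\chi\big(sQ(m)+\langle m,z\rangle\big)=\epsilon q^3\chi\big(-Q(z)/s\big).$$
Now sum over $s\in\Fq^*$.
\end{proof}

\section{The key lemma and proof of Theorem \ref{main}}\label{sec3}

\begin{lemma}\label{key}
Let $A,B\subseteq V$. Suppose that $A\subseteq e^\perp$ and $B\subseteq f^\perp$ for some $e,f\in V$ with $Q(e)\ne0$ and $Q(f)\ne0$. Then
$$\Big|\sum_{a\in A,\,b\in B}w(a+b)\Big|\le3(q-1)q^2\sqrt{|A||B|}.$$
\end{lemma}

\begin{proof}
For each $m\in V$, the polynomial $h\mapsto Q(m+he)$ has degree exactly two, so it has at most two roots. Hence
$$\sum_{h\in\Fq}|w(m+he)|\le2(q-1)+(q-2)\le3(q-1).$$
Also $\widehat A(m+he)=\widehat A(m)$, because $A\subseteq e^\perp$. Averaging over the shifts $m\mapsto m+he$ and using \eqref{planch}, we obtain
\begin{equation}\label{restr}
\sum_{m}|w(m)||\widehat A(m)|^2=\frac1q\sum_{m}|\widehat A(m)|^2\sum_{h}|w(m+he)|\le3(q-1)q^5|A|.
\end{equation}
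The same holds for $B$. By Lemma \ref{selfdual} with $z=a+b$ and the Cauchy--Schwarz inequality,
\[
q^3\Big|\sum_{a\in A,\,b\in B}w(a+b)\Big|=\Big|\sum_{m}w(m)\widehat A(m)\widehat B(m)\Big|\le3(q-1)q^5\sqrt{|A||B|}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}
\begin{proof}
Put $\ell=t-i-j$. We choose a nondegenerate binary form $P$ and vectors $\alpha,\beta\in\Fq^2$ with
\begin{equation}\label{plane}
P(r\alpha+r'\beta)=ir^2+\ell rr'+jr'^2\qquad\text{for all }r,r'\in\Fq.
\end{equation}
If $\ell^2\ne4ij$, let $P$ be the right side and let $\alpha,\beta$ be the standard basis. If $\ell^2=4ij$, the right side is $i(r+\lambda r')^2$ for some $\lambda\in\Fq$, and we take $P(u,v)=iu^2+uv$, $\alpha=(1,0)$, and $\beta=(\lambda,0)$.

Define subsets of $V$ by
\begin{equation}\label{lift}
A:=\{r(x,\alpha):x\in E,\ r\in\Fq^*\},\qquad B:=\{r'(y,\beta):y\in F,\ r'\in\Fq^*\}.
\end{equation}
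Since $P(\alpha)=i$ and $P(\beta)=j$ are nonzero, so are $\alpha$ and $\beta$. Thus $|A|=(q-1)|E|$ and $|B|=(q-1)|F|$. For $a=r(x,\alpha)\in A$ and $b=r'(y,\beta)\in B$, equation \eqref{plane} gives
$$Q(a+b)=\det(rx+r'y)-P(r\alpha+r'\beta)=rr'(x\odot y-\ell)=rr'\big(\det(x+y)-t\big).$$
Therefore
\begin{equation}\label{identity}
\sum_{a\in A,\,b\in B}w(a+b)=(q-1)^2\big(qN_t(E,F)-|E||F|\big).
\end{equation}

To apply Lemma \ref{key}, take a nonzero $\alpha'\in\Fq^2$ orthogonal to $\alpha$ with respect to $P$. If $P(\alpha')$ were zero, then $\alpha,\alpha'$ would be a basis and $\alpha'$ would be orthogonal to both of its members, contradicting nondegeneracy. So $e=(0,\alpha')$ satisfies $Q(e)\ne0$ and $A\subseteq e^\perp$. The same construction with $\beta$ gives $f$.

Lemma \ref{key} now bounds the absolute value of \eqref{identity} by $3(q-1)^2q^2\sqrt{|E||F|}$. Dividing by $q(q-1)^2$ gives \eqref{count}. If $|E||F|>9q^4$, the right side of \eqref{count} is less than $|E||F|/q$, so $N_t(E,F)>0$ for every $t$.
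\end{proof}

\section{Spheres in even dimensions}\label{sec4}

The only property of the determinant used above is that it is a sum of nondegenerate binary forms in separate variables. The proof therefore gives the following version of the result of \cite{HIKR11} mentioned in the introduction, with two radii and an explicit constant.

\begin{corollary}
Let $d\ge2$ be even, let $Q_0$ be a nondegenerate quadratic form on $\Fq^d$, and let $i,j\in\Fq^*$. If $E\subseteq Q_0^{-1}(i)$ and $F\subseteq Q_0^{-1}(j)$, then, for every $t\in\Fq$,
$$\left|\#\{(x,y)\in E\times F:Q_0(x-y)=t\}-\frac{|E||F|}{q}\right|\le3q^{(d-2)/2}\sqrt{|E||F|}.$$
In particular, every $t$ occurs when $|E||F|>9q^d$.
\end{corollary}

\begin{proof}
The form $Q_0$ is an orthogonal sum of $d/2$ nondegenerate binary forms: use an orthogonal basis if $q$ is odd and a symplectic basis if $q$ is even. Repeat Sections \ref{sec2} and \ref{sec3} with $Q_0$ in place of $\det$ and $-F$ in place of $F$. The factor $q^6$ in \eqref{planch} becomes $q^{d+2}$, and the factor $q^3$ in Lemma \ref{selfdual} becomes $q^{(d+2)/2}$. Hence the factor $q^2$ in Lemma \ref{key} becomes $q^{d/2}$. The identity \eqref{identity} is unchanged, and the bound follows.
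\end{proof}

\begin{thebibliography}{99}

\bibitem{BST04} E. Bannai, O. Shimabukuro, and H. Tanaka, \emph{Finite analogues of non-Euclidean spaces and Ramanujan graphs}, European J. Combin. \textbf{25} (2004), 243--259.

\bibitem{BKT04} J. Bourgain, N. Katz, and T. Tao, \emph{A sum-product estimate in finite fields, and applications}, Geom. Funct. Anal. \textbf{14} (2004), 27--57.

\bibitem{CKPV} D. Cheong, D. Koh, T. Pham, and L. A. Vinh, \emph{Distribution of the determinants of sums of matrices}, Rev. Mat. Iberoam., doi:10.4171/RMI/1230. Numbering follows the April 2019 version, arXiv:1904.07847.

\bibitem{DK17} Y. Demiro\u{g}lu Karabulut, \emph{Cayley digraphs of matrix rings over finite fields}, arXiv:1710.08872.

\bibitem{Er46} P. Erd\H{o}s, \emph{On sets of distances of $n$ points}, Amer. Math. Monthly \textbf{53} (1946), 248--250.

\bibitem{Fa85} K. J. Falconer, \emph{On the Hausdorff dimensions of distance sets}, Mathematika \textbf{32} (1985), 206--212.

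\bibitem{FHLOS10} R. Ferguson, C. Hoffman, F. Luca, A. Ostafe, and I. E. Shparlinski, \emph{Some additive combinatorics problems in matrix rings}, Rev. Mat. Complut. \textbf{23} (2010), 501--513.

\bibitem{HIKR11} D. Hart, A. Iosevich, D. Koh, and M. Rudnev, \emph{Averages over hyperplanes, sum-product theory in vector spaces over finite fields and the Erd\H{o}s--Falconer distance conjecture}, Trans. Amer. Math. Soc. \textbf{363} (2011), 3255--3275.

\bibitem{IR07} A. Iosevich and M. Rudnev, \emph{Erd\H{o}s distance problem in vector spaces over finite fields}, Trans. Amer. Math. Soc. \textbf{359} (2007), 6127--6142.

\bibitem{KKR25} H. Kang, D. Koh, and F. Rakhmonov, \emph{The Erd\H{o}s--Falconer distance problem between arbitrary sets and $k$-coordinatable sets in finite fields}, arXiv:2506.07251.

\bibitem{KLP20} D. Koh, S. Lee, and T. Pham, \emph{On the finite field cone restriction conjecture in four dimensions and applications in incidence geometry}, arXiv:2004.06593.

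\bibitem{KP20} D. Koh and T. Pham, \emph{A point-sphere incidence bound in odd dimensions and applications}, arXiv:2004.12285.

\bibitem{LH12} Y. Li and S. Hu, \emph{Gauss sums over some matrix groups}, J. Number Theory \textbf{132} (2012), 2967--2976.

\bibitem{PX26} T. Pham and B. Xue, \emph{Sharp spherical extension theorem in $\mathbb F_q^{2m}$ and applications}, arXiv:2609.39876.

\bibitem{Vi08} L. A. Vinh, \emph{The Erd\H{o}s--Falconer distance problem on the unit sphere in vector spaces over finite fields}, arXiv:0809.4738.

\end{thebibliography}

\end{document}
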